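\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\FFlat}{\mathcal{FF}\mathrm{lat}}
\newcommand{\Vect}{\mathcal{V}\mathrm{ect}}
\newcommand{\Lhtp}{L_{\A^1}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[An explicit homotopy on the Hilbert scheme]{An explicit homotopy on
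the Hilbert scheme of infinite affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoyois, Jelisiejew, Nardin, Totaro,
and Yakerson that the Hilbert scheme $\Hilb_d(\A^\infty)$ is
$\A^1$-equivalent to the Grassmannian $\Gr_{d-1}(\A^\infty)$. The proof
consists of one polynomial homotopy, checked by Nakayama's lemma. It gives
the stronger conclusion that the two ind-schemes are $\A^1$-homotopy
equivalent over $\Z$. With a second homotopy, we also shorten the proof that
finite locally free algebras and vector bundles have $\A^1$-equivalent group
completions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we determine the $\A^1$-homotopy type of the Hilbert scheme of
points of $\A^\infty$ by a direct computation. We work over $\Z$, so the
results hold over every base scheme.

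The scheme $\Hilb_d(\A^n)$ is in general singular and reducible. It contains
the Grassmannian $\Gr_{d-1}(\A^n)$, embedded by sending a linear subspace to
the first infinitesimal neighborhood of its origin. Hoyois, Jelisiejew,
Nardin, Totaro, and Yakerson proved that the limiting inclusion
\begin{equation}\label{eq:iota}
\iota\colon \Gr_{d-1}(\A^\infty)\to\Hilb_d(\A^\infty)
\end{equation}
is an $\A^1$-equivalence on affine schemes
\cite[Theorem~2.1 and Corollary~4.9]{HJNTY}. Their proof passes through the
stacks of vector bundles and of finite locally free algebras:
\[
\begin{tikzcd}
\Gr_{d-1}(\A^\infty) \ar{r}{\iota}\ar{d} & \Hilb_d(\A^\infty)\ar{d}\\
\Vect_{d-1}\ar{r}{\alpha} & \FFlat_d.
\end{tikzcd}
\]
For the map $\alpha$, they use the Rees construction to degenerate any algebra
to a square-zero extension. This degeneration ignores the embedding in affine
space, and most of the work goes into the vertical maps. These are treated
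by lifting generators from closed subschemes of the base, combined with the
closed gluing formalism of \cite{EHKSY} and a contractibility criterion for
simplicial spaces. Over $\bC$, the resulting description of the cohomology
ring has since been reproved by stratification methods, and extended to Quot
schemes, in \cite{AGMMR}.

It is tempting to argue instead by shrinking subschemes to the origin. This
fails, because the scaling action on the Hilbert scheme does not in general
extend over $t=0$; see \cite[Section~2]{Totaro}. Our observation is that it
succeeds once nonlinear terms are added. Let $m_1=0$, and let $m_2,m_3,\dots$
be the monomials of degrees $1,\dots,d$, suitably ordered. For $t\neq0$, move
a subscheme by the map
\begin{equation}\label{eq:formula}
(x_j)_{j\geq1}\longmapsto \bigl(t^2x_j+t(1-t)\,m_j(x)\bigr)_{j\geq 1}.
\end{equation}
We show in Theorem~\ref{thm:main} that this motion extends over $t=0$, that it
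ends in the Grassmannian, and that it preserves the Grassmannian. Thus
\eqref{eq:iota} has an inverse up to $\A^1$-homotopy which is a morphism of
ind-schemes. No stacks or simplicial spaces enter the argument, and the
restriction to affine schemes disappears.

The family of algebras underlying our homotopy is the Rees degeneration of
\cite{HJNTY}, which has a precursor in \cite[Proposition~7.1]{Poonen}. We also
rely on two classical ideas: a Veronese embedding puts a finite scheme in
linearly independent position, and the unused coordinates of $\A^\infty$
leave room for linear homotopies. What is new, to our knowledge, is their
combination in~\eqref{eq:formula}.

The application to algebraic K-theory in \cite{HJNTY} rests on a second
$\A^1$-equivalence,
\[
\FFlat^\gp\to\Vect^\gp,
\]
which we reprove in Theorem~\ref{thm:gp}. The original argument uses marked
schemes, pushouts that attach a tangent vector, and a criterion involving
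cyclic permutations. We replace all of these by one fact: adding a disjoint
point to $\Spec A$ is $\A^1$-homotopic to forming the square-zero extension by
the module $A$. For completeness, Section~\ref{sec:K} deduces the Hilbert
scheme model of K-theory. We do not revisit the other results of
\cite{HJNTY}, such as those on stability and framed transfers.

\subsubsection*{Notation and terminology}
Algebras are commutative and unital. Presheaves are presheaves of spaces on
the category of schemes, and colimits are formed in presheaves. In particular,
$\Hilb_d(\A^\infty)=\colim_n\Hilb_d(\A^n)$, and likewise for the Grassmannian.
We write $\sO$ for the structure sheaf of a test scheme $T$, and we view
quasi-coherent sheaves on $\A^1_T$ as $\sO[t]$-modules.

An \emph{$\A^1$-homotopy} from $H_0$ to $H_1$ is a morphism
$H\colon\A^1\times X\to Y$ with these restrictions to $t=0$ and $t=1$. To give
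$H$ is to give maps $X(T)\to Y(\A^1_T)$ natural in $T$. An
\emph{$\A^1$-homotopy equivalence} is a morphism that has an inverse up to
$\A^1$-homotopy. An \emph{$\A^1$-equivalence} is a morphism inverted by the
functor $(\Lhtp X)(T)=|X(T\times\Delta^\bullet)|$, where $\Delta^n$ is the
algebraic $n$-simplex. This functor preserves colimits and finite products,
and it inverts the projections $\A^1\times X\to X$ \cite[Section~2.3]{MV}. In
particular, every $\A^1$-homotopy equivalence is an $\A^1$-equivalence.

\section{The Hilbert scheme and the Grassmannian are
\texorpdfstring{$\A^1$}{A1}-homotopy equivalent}\label{sec:main}

Fix $d\geq1$. A $T$-point of $\Hilb_d(\A^\infty)$ is an isomorphism class of
pairs $(A,x)$, where $A$ is an $\sO$-algebra, locally free of rank $d$, and
$x=(x_1,x_2,\dots)$ is a sequence of global sections, almost all zero, that
generate $A$ as an algebra. A $T$-point of $\Gr_{d-1}(\A^\infty)$ is described
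in the same way by a locally free module $E$ of rank $d-1$ with a sequence of
module generators.

Let $\alpha(E)=\sO\oplus E$ be the algebra in which $E$ is an ideal of square
zero. Sections of $E$ generate the algebra $\alpha(E)$ exactly when they
generate the module $E$. Hence $\iota(E,x)=(\alpha(E),x)$ identifies the
Grassmannian with the subpresheaf of those $(A,x)$ such that
\begin{equation}\label{eq:Gr}
A=\sO\oplus E\text{ for some square-zero ideal $E$ containing every $x_j$.}
\end{equation}

\begin{thm}\label{thm:main}
There is a morphism
$H\colon\A^1\times\Hilb_d(\A^\infty)\to\Hilb_d(\A^\infty)$ such that:
\begin{enumerate}
\item $H_1$ is the identity;
\item $H_0$ takes values in $\Gr_{d-1}(\A^\infty)$;
\item $H$ maps $\A^1\times\Gr_{d-1}(\A^\infty)$ into $\Gr_{d-1}(\A^\infty)$.
\end{enumerate}
Consequently, $\iota\colon\Gr_{d-1}(\A^\infty)\to\Hilb_d(\A^\infty)$ is an
$\A^1$-homotopy equivalence, and hence an $\A^1$-equivalence on all schemes.
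\end{thm}

Given $(A,x)$, we need an $\sO[t]$-algebra with a sequence of generators. The
algebra is
\[
\Rees(A)=\sO\oplus tA\oplus t^2A\oplus\dotsb\subset A[t].
\]
The section $1$ of $A$ vanishes nowhere, so locally it extends to a basis
$1,e_2,\dots,e_d$. Then $1,te_2,\dots,te_d$ is an $\sO[t]$-basis of
$\Rees(A)$. Thus $\Rees(A)$ is locally free of rank $d$, and its formation
commutes with base change in $T$. From the definition,
\[
\Rees(A)[t^{-1}]=A[t,t^{-1}]
\qquad\text{and}\qquad
\Rees(A)/(t)=\alpha(A/\sO),
\]
where the second identification sends $\sum_i a_it^i$ to
$(a_0,\,a_1\bmod\sO)$.

To define the generators, set $m_1=0$, and let $m_2,m_3,\dots$ list the
monomials of degrees $1,\dots,d$ in variables $X_1,X_2,\dots$: first those in
$X_1$ alone, then the remaining ones in $X_1,X_2$, and so on. Each variable
contributes at least one monomial, so $m_j$ involves only
$X_1,\dots,X_{j-1}$. Put
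\[
y_j=t^2x_j+t(1-t)\,m_j(x)\in\Rees(A).
\]
Almost all $y_j$ vanish, since almost all $x_j$ do and each finite set of
variables supports only finitely many monomials of the list.

\begin{lem}\label{lem:generate}
The sections $y_j$ generate $\Rees(A)$ as an $\sO[t]$-algebra.
\end{lem}

\begin{proof}
The quotient of $\Rees(A)$ by the subalgebra that they generate is an
$\sO[t]$-module of finite type. By Nakayama's lemma, we can check that it
vanishes on fibers. So we assume that $T=\Spec k$ for a field $k$, and we set
$t=\lambda\in k$.

If $\lambda\neq0$, the fiber is $A$, and $y_j$ is $\lambda^2x_j$ plus a
polynomial in $x_1,\dots,x_{j-1}$. By induction on $j$, the subalgebra
generated by $y$ contains every $x_j$, so it is $A$.

If $\lambda=0$, the fiber is $k\oplus A/k$, and $y_j$ is the class of $m_j(x)$
in $A/k$. Let $V_i\subset A$ be the span of the monomials in $x$ of degree at
most $i$; it suffices to show that $V_d=A$. Since $\dim V_0=1$ and $\dim A=d$,
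we have $V_i=V_{i+1}$ for some $i<d$. This $V_i$ contains $1$ and is stable
under multiplication by every $x_j$, so it is $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generate}, the pair $(\Rees(A),y)$ is an $\A^1_T$-point of
$\Hilb_d(\A^\infty)$. It is natural in $T$, and so defines a morphism $H$.

At $t=1$, this pair is $(A,x)$, which gives (1). At $t=0$, the algebra is
$\alpha(A/\sO)$ and every $y_j$ lies in $A/\sO$, which gives (2). If $(A,x)$
satisfies \eqref{eq:Gr}, then $\Rees(A)=\sO[t]\oplus tE[t]$. The square-zero
ideal $tE[t]$ contains every $y_j$, because $m_j$ has no constant term. This
gives (3).

Finally, write $H_0=\iota\rho$ using (2). Then $H$ is an $\A^1$-homotopy from
$\iota\rho$ to the identity, and by (3) it restricts to an $\A^1$-homotopy
from $\rho\iota$ to the identity.
\end{proof}

\begin{rem}
The homotopy restricts to morphisms of schemes
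$\A^1\times\Hilb_d(\A^n)\to\Hilb_d(\A^N)$ with $N=\binom{n+d}{d}$. Taking
$t\in[0,1]$, we see that $\iota$ is a homotopy equivalence on real and on
complex points, with the colimit topologies. In particular,
$H^*(\Hilb_d(\A^\infty)(\bC),\Z)\simeq\Z[c_1,\dots,c_{d-1}]$.
\end{rem}

\begin{rem}
The statement for stacks is obtained by omitting the generators. The map
$\beta\colon\FFlat_d\to\Vect_{d-1}$, $A\mapsto A/\sO$, satisfies
$\beta\alpha\simeq\mathrm{id}$, and $A\mapsto\Rees(A)$ is an $\A^1$-homotopy
from $\alpha\beta$ to the identity. So $\alpha\colon\Vect_{d-1}\to\FFlat_d$ is
an $\A^1$-homotopy equivalence. This is \cite[Theorem~2.1]{HJNTY}, with its
original proof.
\end{rem}

\section{Algebras and vector bundles after group completion}\label{sec:gp}

Let $\FFlat(T)$ and $\Vect(T)$ be the groupoids of finite locally free
$\sO$-algebras and $\sO$-modules, of arbitrary rank. They are
$E_\infty$-spaces under the product of algebras and the direct sum of modules,
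and the forgetful map $\eta\colon\FFlat\to\Vect$ respects these structures.
Put $\sigma(A)=\sO\times A$ and $\tau(E)=\sO\oplus E$, so that
\[
\eta\sigma=\tau\eta\qquad\text{and}\qquad\eta\alpha=\tau.
\]
Let $\FFlat^\st$ and $\Vect^\st$ be the sequential colimits obtained by
iterating $\sigma$ and $\tau$. The first identity gives a map $\eta^\st$
between them. We write $\gp$ for objectwise group completion. The following
is \cite[Theorems~3.1 and~3.2]{HJNTY}; our proof is independent of
Section~\ref{sec:main}.

\begin{thm}\label{thm:gp}
Both $\eta^\gp\colon\FFlat^\gp\to\Vect^\gp$ and
$\eta^\st\colon\FFlat^\st\to\Vect^\st$ are $\A^1$-equivalences.
\end{thm}

The idea is that $\alpha$ is inverse to $\eta$ up to stabilization. We know
that $\eta\alpha=\tau$, and the next lemma handles the other composite. Its
homotopy rescales a multiplication, as in \cite[Proposition~3.3]{HJNTY}.

\begin{lem}\label{lem:h}
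There is an $\A^1$-homotopy $h$ from $\alpha\eta$ to $\sigma$ such that
$\eta h$ is the constant homotopy at $\tau\eta$.
\end{lem}

\begin{proof}
Given $A$, multiply the product of $A[t]$ by $t$ and adjoin a new unit. This
makes $\sO[t]\oplus A[t]$ an $\sO[t]$-algebra, with
\[
(r,a)(r',a')=(rr',\ ra'+r'a+taa').
\]
At $t=0$ this algebra is $\alpha\eta(A)$. At $t=1$ it is isomorphic to
$\sO\times A$ by $(r,a)\mapsto(r,a+r)$. Define $h(A)$ by transporting the
algebra structure along the module automorphism $(r,a)\mapsto(r,a+tr)$. Then
$h(A)$ is an algebra structure on the constant module $(\sO\oplus A)[t]$,
natural in $A$ and $T$, which equals $\alpha\eta(A)$ at $t=0$ and $\sigma(A)$
at $t=1$.
\end{proof}

We use two classical facts about integral homology. The group completion
theorem gives a natural isomorphism $H_*(M)[(\pi_0M)^{-1}]\simeq H_*(M^\gp)$
for any $E_\infty$-space $M$ \cite[Proposition~1]{McDuffSegal}. A homology
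isomorphism between connected simple spaces, such as components of grouplike
$E_\infty$-spaces, is an equivalence \cite[Proposition~4.74]{Hatcher}.

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Fix a scheme $T$, and put $M=(\Lhtp\FFlat)(T)$ and $N=(\Lhtp\Vect)(T)$. Group
completion commutes with $\Lhtp$: it is a left adjoint, and geometric
realizations of $E_\infty$-spaces, grouplike or not, are computed on
underlying spaces. For the first claim, it therefore suffices to show that
\begin{equation}\label{eq:homology}
\eta_*\colon H_*(M)[(\pi_0M)^{-1}]\to H_*(N)[(\pi_0N)^{-1}]
\end{equation}
is an isomorphism. We write $\pi_0M$ and $\pi_0N$ multiplicatively, and we let
$e\in\pi_0M$ be the class of the algebra $\sO$. By Lemma~\ref{lem:h} and the
identity $\eta\alpha=\tau$, the composites $\alpha_*\eta_*$ and
$\eta_*\alpha_*$ are multiplication by $e$ and by $\eta(e)$. So $e$
annihilates the kernel and cokernel of the ring homomorphism
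$\eta_*\colon H_*(M)\to H_*(N)$, which therefore becomes an isomorphism when
$\pi_0M$ is inverted. This localization also inverts every $v\in\pi_0N$,
because $\eta(e)v=\eta(\alpha(v))$. Hence \eqref{eq:homology} is an
isomorphism.

For the second claim, note that $\eta^\st$ is determined by $\tau$ and by
$\sigma$, viewed as a lift of $\tau\eta$ through $\eta$. By
Lemma~\ref{lem:h}, the lifts $\sigma$ and $\alpha\eta$ become homotopic
\emph{as lifts} after applying $\Lhtp$. So we may compute
$(\Lhtp\eta^\st)(T)$ using $\alpha\eta$ in place of $\sigma$. Since
$\tau=\eta\alpha$, it is then the canonical map from the colimit of the
terms $M$ to the colimit of the terms $N$ in the sequence
\[
M\xrightarrow{\eta}N\xrightarrow{\alpha}M\xrightarrow{\eta}N
\xrightarrow{\alpha}\dotsb.
\]
Both subsequences are cofinal, so this map is an equivalence.
\end{proof}

\section{Consequences for algebraic K-theory}\label{sec:K}

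Neither theorem above required a comparison of the Hilbert scheme with the
stack $\FFlat_d$. We need one only to express K-theory in terms of Hilbert
schemes, as in \cite[Corollaries~4.4 and~4.5]{HJNTY}. It follows from the
shift argument that is traditionally used to contract infinite Stiefel
manifolds.

\begin{prop}\label{prop:forget}
On affine schemes, the map $\Hilb_d(\A^\infty)\to\FFlat_d$ that discards the
generators is an $\A^1$-equivalence.
\end{prop}

\begin{proof}
We work in presheaves on affine schemes. The target is a colimit of
representables, and colimits commute with base change and with $\Lhtp$. So it
suffices to treat the base change $F\to\Spec R$ determined by an algebra
$A\in\FFlat_d(R)$. The presheaf $F$ classifies generating sequences $x$ of
$A$ with almost all terms zero.

Choose generators $b_1,\dots,b_s$ of $A$. Given $x$, let
$z=(b_1,\dots,b_s,x_1,x_2,\dots)$. The sequence
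\[
w_j=(1-t)z_j+tz_{j+s}
\]
generates $A[t]$, as we check on fibers. At $t=1$ it is $x$. At
$t=\lambda\neq1$, its linear span contains every $z_j$, by descending
induction on $j$. Thus $w$ is an $\A^1$-homotopy from $z$ to $x$. The sequence
$(b_1,\dots,b_s,tx_1,tx_2,\dots)$ connects $z$ to a sequence independent of
$x$. These two homotopies contract $F$ onto a section of $F\to\Spec R$.
\end{proof}

Let $\Hilb_\infty(\A^\infty)$ be the colimit over $d$ along the maps
\[
(A,x)\mapsto\bigl(\sO\times A,\ ((1,0),(0,x_1),(0,x_2),\dots)\bigr),
\]
which lift $\sigma$. Let $\underline\Z$ be the sheaf of locally constant
integer-valued functions, and $K$ the presheaf of K-theory spaces. We use the
standard fact that $\Vect^\st\to K$ is an $\A^1$-equivalence on affine schemes
\cite[Example~5.2]{BEHKSY}.

\begin{cor}
On affine schemes, the natural map
$\underline\Z\times\Hilb_\infty(\A^\infty)\to K$ is an $\A^1$-equivalence.
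\end{cor}

\begin{proof}
Over an affine scheme, the rank of an algebra takes finitely many values.
Decomposing the base accordingly identifies $\FFlat^\st$ with
$\underline\Z\times\colim_d\FFlat_d$. Our map is the composite
\[
\underline\Z\times\Hilb_\infty(\A^\infty)\to\FFlat^\st\to\Vect^\st\to K.
\]
The three arrows are $\A^1$-equivalences by Proposition~\ref{prop:forget},
Theorem~\ref{thm:gp}, and the fact just recalled.
\end{proof}

\begin{thebibliography}{BEHKSY}

\bibitem[AGMMR]{AGMMR}
A.~Aumonier, M.~Graffeo, S.~Monavari, R.~Moschetti, and A.~T.~Ricolfi,
\emph{Motivic and cohomological stabilisation of the Quot scheme of points},
preprint (2026), arXiv:2601.20804.

\bibitem[BEHKSY]{BEHKSY}
T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, and M.~Yakerson,
\emph{On the infinite loop spaces of algebraic cobordism and the motivic
sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~9.

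\bibitem[EHKSY]{EHKSY}
E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, and M.~Yakerson,
\emph{Motivic infinite loop spaces}, Camb. J. Math. \textbf{9} (2021),
431--549.

\bibitem[Hat]{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HJNTY]{HJNTY}
M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro, and M.~Yakerson,
\emph{The Hilbert scheme of infinite affine space and algebraic K-theory},
J. Eur. Math. Soc. \textbf{27} (2025), 2037--2071, arXiv:2002.11439.

\bibitem[MS]{McDuffSegal}
D.~McDuff and G.~Segal,
\emph{Homology fibrations and the ``group-completion'' theorem},
Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[MV]{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes},
Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Poo]{Poonen}
B.~Poonen, \emph{The moduli space of commutative algebras of finite rank},
J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

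\bibitem[Tot]{Totaro}
B.~Totaro, \emph{Torus actions, Morse homology, and the Hilbert scheme of
points on affine space}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021),
Art.~12.

\end{thebibliography}

\end{document}
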